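\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sky}{\operatorname{Sky}}
\newcommand{\GG}{\mathscr{G}}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\title{The probability that a random game is dominance solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A game is dominance solvable if repeated removal of strictly dominated
actions leaves one action to each player. Alon, Rudov and Yariv showed
that a random $m\times n$ game, $2\le m\le n$, has this property with
probability $n^{-\Theta(m)}$, and that the probability is asymptotic to
$2/\sqrt{\pi n}$ when $m=2$. We determine the exponent in all other
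cases. For each fixed $m\ge3$, the probability is asymptotic to
$C_mn^{1-m}$, so the case $m=2$ is exceptional. When $m$ grows, it equals
\[
    n^{1-m}\exp\left((4+o(1))\sqrt m\int_0^1e^{ms^2/(2n)}\dd s\right),
\]
uniformly for $n\ge m$. For square games this is
$n^{-n}e^{(4.7798\ldots+o(1))\sqrt n}$. We also prove that the number of
rounds needed to solve a solvable game tends to infinity in probability
with $m$. The proofs rest on a description of random samples with very
few Pareto optimal points.
\end{abstract}

\noindent\emph{Key words.} Random games, dominance solvability, iterated
elimination, skyline, maxima, large deviations, parking functions,
asymptotic approximations.

\section{Introduction}

An action that pays less than another one, whatever the opponent does,
should not be played. Once such actions are discarded, others may become
inferior in the same sense, and the argument can be repeated. If a single
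pair of actions survives, the game is called \emph{dominance solvable};
see Moulin \cite{Moulin79}. This is among the most convincing ways of
predicting the outcome of a game, because it uses only ordinal
comparisons and needs no assumption of equilibrium. It is therefore
natural to ask how many games can be solved in this way, and what they
look like. We answer the first question asymptotically for two players,
whatever the relative sizes of their action sets.

\paragraph{Random games and skylines} One player, Row, chooses one of $m$
rows, and the other, Column, chooses one of $n$ columns. The $2mn$
payoffs are independent with a common continuous distribution.
Equivalently, each row carries Column's ranking of the columns, each
column carries Row's ranking of the rows, and these $m+n$ rankings are
independent and uniform.

A column \emph{dominates} another on a set of rows if it beats it in each
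of these rows, and similarly for rows. Only dominance by pure actions is
considered. In one \emph{round}, all actions that are dominated in the
current game are removed. We write $\pi(m,n)$ for the probability that
only one row and one column remain in the end. Table~\ref{tab:ex} shows a
solvable game in which neither player has a dominant action.

\begin{table}[htbp]
\centering
\begin{tabular}{c|ccc}\toprule
 & $c_1$ & $c_2$ & $c_3$\\ \midrule
$t_1$ & $(3,3)$ & $(2,2)$ & $(1,1)$\\
$t_2$ & $(2,3)$ & $(3,1)$ & $(2,2)$\\
$t_3$ & $(1,2)$ & $(1,3)$ & $(3,1)$\\ \bottomrule
\end{tabular}
\caption{\emph{A game solved in four rounds, which remove $c_3$, $t_3$,
$c_2$ and $t_2$.}}\label{tab:ex}
\end{table}

Column's payoffs may be viewed as $n$ independent uniform points in
$[0,1]^m$. The undominated columns then form the \emph{skyline} of the
sample, also known as its set of \emph{maxima} or \emph{Pareto points}.
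For fixed $m$, the expected size of the skyline is asymptotic to
$(\log n)^{m-1}/(m-1)!$; see \cite{BNS66,BDHT05}. The first row to be
removed must lose to a single other row on the whole skyline. Solvability
is thus governed by the rare samples whose skyline is very small.

\paragraph{The probability of solvability} The study of $\pi(m,n)$ is due
to Alon, Rudov and Yariv \cite{ARY21}. Using the Stirling numbers of the
first kind, they found that
\begin{equation}\label{m2}
    \pi(2,n)=\frac{(2n-1)!!}{2^{n-1}n!}\sim\frac2{\sqrt{\pi n}},
\end{equation}
and that almost all solvable $2\times n$ games need three rounds, the
largest possible number. For general $m\le n$ they obtained
$\pi(m,n)=n^{-\Theta(m)}$. Since one column dominates all the others with
probability $n^{1-m}$, we always have
\begin{equation}\label{triv}
    \pi(m,n)\ge n^{1-m},
\end{equation}
but \eqref{m2} shows that this bound can have the wrong exponent. To our
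knowledge, the true exponent has not been determined for any $m\ge3$, nor
for square games.

\paragraph{Two asymptotic regimes} We show that the exponent in
\eqref{triv} is correct for every $m\ge3$, and we identify the missing
factor.
\begin{enumerate}
\item \emph{Bounded number of rows} (Theorem~\ref{thm:fixed}): for fixed
$m\ge3$,
\[
    \pi(m,n)\sim C_mn^{1-m}\qquad(n\to\infty),
\]
where $C_m$ is given by a convergent series. In particular, a positive
proportion of the solvable games have a dominant column.

\item \emph{Unbounded number of rows} (Theorem~\ref{thm:main}): as
$m\to\infty$, uniformly for $n\ge m$,
\begin{equation}\label{main}
    \pi(m,n)=n^{1-m}e^{(\kappa(m/n)+o(1))\sqrt m},
    \qquad\text{where}\quad
    \kappa(\rho):=4\int_0^1e^{\rho s^2/2}\dd s.
\end{equation}
In this range, the games solved within any fixed number of rounds form a
vanishing proportion of the solvable ones.
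\end{enumerate}

\paragraph{Related works} Other properties of random games that have been
analyzed include the number of pure equilibria \cite{Powers90}, the
number of rationalizable actions \cite{PT19} and the connectivity of
best-response graphs \cite{JSST26}. For skylines in growing dimension,
see \cite{BIJM26,IJ26,JZ22}. The last three papers concern phase
transitions and typical fluctuations, whereas we need the extreme lower
tail.

\paragraph{Organization of the paper} Section~\ref{sec:forest} collects
some elementary facts. Section~\ref{sec:sky} describes samples with a
small skyline in a fixed dimension $d\ge3$, and Section~\ref{sec:fixed}
applies this to games with a bounded number of rows. In
Section~\ref{sec:pair} we count the games that can be solved by using
only one row and one column as dominators; this is where $\kappa$ arises.
Section~\ref{sec:unif} proves \eqref{main}, the longer error analysis
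being given in the two appendices. Section~\ref{sec:fin} contains
numerical values and remaining questions.

\section{Dominance forests}\label{sec:forest}

The outcome of the elimination does not depend on the order in which
strictly dominated actions are removed \cite{GKZ90}. We remove the
actions of each round one at a time, in some fixed order. To each removed
row $t$ we assign a row $f(t)$ that dominates $t$ at the start of its
round and survives that round.

For a nonempty set $S$ of rows, let $\Sky(S)$ be the set of columns that
are not dominated on $S$ by any of the $n$ columns. This set increases
with $S$, and none of its columns is removed while all rows of $S$ are
present. Hence, if $X$ is the set of rows removed before $t$, then
\begin{equation}\label{key}
    f(t)\text{ beats }t\text{ in every column of }\Sky(X^c).
\end{equation}
Let $K$ be the number of undominated columns of the whole game. Applying
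\eqref{key} to the first row removed gives
\begin{equation}\label{first}
    \PP(\text{solvable}\mid\text{Column's rankings})\le m^22^{-K}.
\end{equation}

We regard a rooted forest $F$ on the rows as a set of (child, parent)
pairs, called edges. For example, the pairs $(t,f(t))$ form a forest. A
\emph{star} is a forest whose edges all have the same parent. A column
\emph{obeys} $F$ if every parent beats its children in that column.

By the hook formula for forests \cite[\S5.1.4, Exercise 20]{Knuth98}, the
probability $p(F)$ that a given column obeys $F$ is the reciprocal of the
product of the sizes of the subtrees rooted at the vertices. Thus
\begin{equation}\label{hook}
    p(F)\le\prod_w\frac1{1+\#\{\text{children of }w\}}\le\frac1{1+|F|}.
\end{equation}
The same holds with rows and columns interchanged.

\section{Small skylines in bounded dimension}\label{sec:sky}

In this section $d\ge3$ is fixed, and we take $n$ independent uniform
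points in $[0,1]^d$, smaller coordinates being better. Let $K=K_{n,d}$ be
the size of the skyline. For a sample point $v$, let $B_i(v)$ be the set
of points that beat $v$ in coordinate $i$, and put
\[
    N_i(v):=|B_i(v)|,\qquad
    \Pi(v):=\prod_{1\le i\le d}(N_i(v)+1),\qquad
    \Pi:=\min_v\Pi(v).
\]
Thus $\Pi(v)$ is the product of the ranks of $v$. The vector $(N_i(v))_i$
is uniform on $\{0,\dots,n-1\}^d$.

We show that a small skyline is caused by one point whose ranks are all
bounded. For $\mathbf N\in\mathbb Z_{\ge0}^d$, let $\mathscr S_{\mathbf
N}$ be the following random configuration. It consists of a point $v$ and
disjoint groups $G_1,\dots,G_d$ with $|G_i|=N_i$. Its $d$ rankings are
independent, and the $i$-th is uniform among those that list $G_i$ first
and $v$ next.

\begin{thm}[Samples with a small skyline]\label{thm:sky}
Fix $d\ge3$ and $0<z<1$. Let $\psi$ be a function that depends only on
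the relative rankings of the unlabelled skyline points, with
$0\le\psi\le z^K$. Then
\begin{equation}\label{transfer}
    \lim_{n\to\infty}n^{d-1}\EE[\psi]
    =\sum_{\mathbf N\in\mathbb Z_{\ge0}^d}
    \EE[\psi(\mathscr S_{\mathbf N})]<\infty.
\end{equation}
Moreover, $\EE[z^K\Pi^\theta]=O(n^{1-d})$ for some $\theta>0$.
\end{thm}

For example, $\PP(K_{n,d}=2)\sim d\,\zeta(d-1)n^{1-d}$.

The proof uses logarithmic coordinates, as is customary for maxima (see
\cite{BDHT05}). Let $\ell:=\log n$ and $\eta:=\ell^{-4/5}$, and define
\[
    b_i(v):=\min\left\{1,\frac{\log(1/v_i)}\ell\right\},\qquad
    s(v):=\sum_ib_i(v),\qquad x(v):=(s(v)-1)_+.
\]
Call $v$ \emph{heavy} if $x(v)\ge\eta$, and let $\Xi$ be the sum of
$x(v)$ over the heavy points. We say that an event holds \emph{with
overwhelming probability} if it fails with probability $O(n^{-A})$ for
every $A$.

\begin{lmm}\label{lm:cost}
For fixed $y>0$, we have $\PP(\Xi\ge y)\le n^{-y+o(1)}$.
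\end{lmm}

\begin{proof}
The variable $\ell s(v)$ is at most a Gamma variable of shape $d$. So for
fixed $0<\tau<1$,
\[
    \log\EE[n^{\tau\Xi}]\le n\EE\left[n^{\tau x(v)};x(v)\ge\eta\right]
    \le\int_{\ell^{1/5}}^\infty
    \frac{(\ell+u)^{d-1}}{(d-1)!}\,e^{-(1-\tau)u}\dd u\to0.
\]
Apply Markov's inequality and let $\tau\to1$.
\end{proof}

The next lemma is where a third coordinate is needed.

\begin{lmm}\label{lm:cover}
Fix an integer $Q\ge1$. With overwhelming probability, either
$K>\ell^{3/2}$ or
\[
    \sum_{v\text{ heavy}}(b_i(v)+b_j(v)-1)_++\frac{8\Xi}Q
    \ge1-2^{-Q}-o(1)\qquad\text{for all }i\ne j.
\]
\end{lmm}

\begin{proof}
Choose $k\ne i,j$ and consider the triangle
\[
    \triangle:=\{(a_i,a_j,a_k)\in\mathbb R_{\ge0}^3:a_i+a_j+a_k=1-\eta\}.
\]
Say that $v$ \emph{covers} $a\in\triangle$ if $b_q(v)\ge a_q$ for
$q=i,j,k$. As $a$ varies, there are $O(\ell^3)$ different boxes
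$\{v:\log(1/v_q)\ge\lceil\ell a_q\rceil\text{ for }q=i,j,k\}$, each of
volume at least $e^{\ell^{1/5}-3}/n$. With overwhelming probability, each
of them contains a sample point, and hence a skyline point. In that case
the skyline covers $\triangle$.

The slice $a_k=y$ of $\triangle$ has length $1-\eta-y$, measured in
$a_i$. A point $v$ covers none of it if $y>b_k$, and otherwise covers a
length of at most $(b_i+b_j-1+\eta+y)_+$. For fixed $0<\gamma\le1/2$, the
average over $y\in[0,\gamma]$ of the length covered by $v$ is therefore
at most
\[
    \min\left\{(b_i+b_j-1)_++\eta+\gamma,\
    \frac{(x(v)+\eta)^2}{2\gamma}\right\}.
\]
If $K\le\ell^{3/2}$, the skyline points that are not heavy contribute
$O(\ell^{3/2}\eta^2)=o(1)$ in total. So
\[
    1-\gamma-o(1)\le\sum_{v\text{ heavy}}\left((b_i(v)+b_j(v)-1)_+
    +\min\left\{2\gamma,\frac{2x(v)^2}\gamma\right\}\right).
\]
The sum of $\min\{2\gamma,2x^2/\gamma\}$ over all integer powers $\gamma$
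of $2$ is at most $8x$. Averaging over
$\gamma=2^{-Q-1},\dots,2^{-2Q}$ proves the lemma.
\end{proof}

For $s=k+u>1$, with $k\ge1$ an integer and $0\le u\le1$, define
\[
    H(s):=\frac{\binom k2+ku}{k-1+u}.
\]
The function $H$ is continuous, equals $1$ on $(1,2]$ and is strictly
increasing on $[2,\infty)$. Also $H(k)=k/2$ for integers $k\ge2$.

\begin{prop}\label{prop:ld}
For fixed $0<z<1$ and $0\le\beta\le d-2$,
\[
    \EE\left[z^K;\Pi\ge n^\beta\right]\le n^{-\gamma_d(\beta)+o(1)},
    \qquad\text{where}\quad
    \gamma_d(\beta):=\frac{\binom d2}{H(d-\beta)}.
\]
Here $\gamma_d(0)=d-1$, and $\gamma_d(\beta)>d-1$ for $\beta>0$. If
$d\ge5$, then $\gamma_d(3)=\frac{d(d-1)}{d-3}>d+2$.
\end{prop}

\begin{proof}
Because of the factor $z^K$, we may assume that $K\le\ell^{3/2}$. By
Chernoff's bound, with overwhelming probability at most $q\ell^2$ points
have $v_i\le q/n$, for every $i$ and every integer $q\ge1$. Then
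$\Pi(v)\le(2\ell^2)^dn^{d-s(v)}$ for all $v$. So $\Pi\ge n^\beta$ implies
that $s(v)\le d-\beta+o(1)$ for all $v$.

The function $\sum_{i<j}(b_i+b_j-1)_+$ is convex. On the polytope
$\{b\in[0,1]^d:\sum b_i=k+u\}$ it is therefore largest at a vertex, that
is, at a permutation of $(1,\dots,1,u,0,\dots,0)$. Hence every heavy
point satisfies
\[
    \sum_{i<j}(b_i(v)+b_j(v)-1)_+\le H(s(v))\,x(v).
\]
Summing the inequality of Lemma~\ref{lm:cover} over $i<j$, we obtain
\[
    \left(H(d-\beta)+\frac8Q\binom d2+o(1)\right)\Xi
    \ge\binom d2\left(1-2^{-Q}-o(1)\right).
\]
Now apply Lemma~\ref{lm:cost} and let $Q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sky}]
Let $\varphi_N:=\EE[z^{K_{N,d}}]$, with $\varphi_0:=1$.
Proposition~\ref{prop:ld} with $\beta=0$ gives $\varphi_N\le
N^{1-d+o(1)}$. In $\mathscr S_{\mathbf N}$, the point $v$ is undominated,
and a point of $G_i$ can be dominated only within $G_i$. The rankings
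inside the groups are independent and uniform. Thus
\begin{equation}\label{prod}
    \EE\left[z^{K(\mathscr S_{\mathbf N})}\right]
    =z\prod_i\varphi_{N_i},
\end{equation}
and the series in \eqref{transfer} converges since $d\ge3$.

Call $v$ a \emph{leader} if $\Pi(v)<n^{1/4}$, and a \emph{proper leader}
if in addition the sets $B_i(v)$ are disjoint. A leader has one of
$n^{1/4+o(1)}$ vectors $\mathbf N$. Given such a vector, the sets
$B_i(v)$ overlap with probability at most
$\sum_{i<j}N_iN_j/(n-1)=O(n^{-3/4})$. If they are disjoint, then together
with $v$ they form a copy of $\mathscr S_{\mathbf N}$, and $v$ dominates
all other points. Consequently,
\begin{equation}\label{leaders}
    \EE[\psi\cdot\#\{\text{proper leaders}\}]
    =\left(1+O(n^{-3/4})\right)n^{1-d}
    \sum_{\prod(N_i+1)<n^{1/4}}\EE[\psi(\mathscr S_{\mathbf N})].
\end{equation}

The left-hand side differs from $\EE[\psi]$ by at most the sum of three
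terms:
\begin{itemize}
\item $\EE[z^K;\text{no leader}]\le n^{-\gamma_d(1/4)+o(1)}$;
\item the expected number of improper leaders, which is at most
$n^{1/2-d+o(1)}$;
\item the expected number of pairs of leaders, which is at most
$n^{5/2-2d+o(1)}$.
\end{itemize}
All three are $O(n^{1-d-\varepsilon})$ for some $0<\varepsilon<1/2$. This
proves \eqref{transfer}. Since $\Pi\le n^d$, the same decomposition and
\eqref{prod} give
\[
    \EE[z^K\Pi^\theta]\le
    n^{1-d}\Bigl(\sum_{N\ge0}(N+1)^\theta\varphi_N\Bigr)^d
    +O\left(n^{1-d-\varepsilon+d\theta}\right),
\]
and we take $\theta=\varepsilon/d$.
\end{proof}

\section{Random games with a bounded number of rows}\label{sec:fixed}

For $\mathbf N\in\mathbb Z_{\ge0}^m$, let $\Gamma_{\mathbf N}$ be the
game with $m$ rows and $1+\sum N_i$ columns in which Column's rankings
are those of $\mathscr S_{\mathbf N}$, while Row's rankings are
independent and uniform.

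\begin{thm}[Asymptotic estimate for large $n$ and bounded $m$]
\label{thm:fixed}
For fixed $m\ge3$, as $n\to\infty$,
\[
    \pi(m,n)\sim C_mn^{1-m},\qquad\text{where}\quad
    C_m:=\sum_{\mathbf N\in\mathbb Z_{\ge0}^m}
    \PP(\Gamma_{\mathbf N}\text{ is solvable})\in(1,\infty).
\]
\end{thm}

\begin{proof}
Let $\psi:=m^{-2}\PP(\text{solvable}\mid\text{Column's rankings})$. The
dominated columns may be removed first, so $\psi$ depends only on the
relative rankings of the skyline. By \eqref{first}, $\psi\le2^{-K}$, and
Theorem~\ref{thm:sky} applies with $d=m$. The term $\mathbf N=\mathbf 0$
equals $1$. The other terms are positive because Row may have a dominant
action.
\end{proof}

\begin{cor}
For fixed $m\ge3$, the probability that a solvable game has a dominant
column tends to $1/C_m>0$.
\end{cor}

Such games are solved within two rounds. So the behavior found in
\cite{ARY21} for $m=2$, where the largest possible number of rounds is
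almost always needed, does not extend to any other fixed $m$.

\section{Games solved by a single pair of actions}\label{sec:pair}

Fix a row $w$ and a column $v$. Let $B_t$ be the set of columns that beat
$v$ in row $t$, and let $A_c$ be the set of rows that beat $w$ in column
$c$. Define a directed graph $\GG$ on the rows other than $w$ and the
columns other than $v$ by
\[
    t\to c\ \text{ if }c\in B_t,\qquad c\to t\ \text{ if }t\in A_c.
\]
Suppose that $B_w=A_v=\emptyset$. Then a vertex without incoming arcs is
dominated by $w$ or by $v$. So if $\GG$ is also acyclic, the game is
solvable with solution $(w,v)$. The event $B_w=A_v=\emptyset$ has
probability $1/(mn)$ and is independent of $\GG$. Summing over the $mn$
possible solutions gives
\begin{equation}\label{pi-alpha}
    \pi(m,n)\ge\alpha:=\PP(\GG\text{ is acyclic}).
\end{equation}

For $J\in\{1,2,\dots,\infty\}$, let $\alpha_J$ be the probability that
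$\GG$ is acyclic, has no path containing more than $J$ rows, and has at
most $\sqrt m\log m$ rows with outgoing arcs.

\begin{thm}[Probability of acyclicity]\label{thm:alpha}
Fix $J$ and write $\rho:=m/n$. As $m\to\infty$, uniformly for
$n\ge m/2$,
\begin{align}
    \alpha&\ge n^{1-m}\exp\left((\kappa(\rho)+o(1))\sqrt m\right),
    \label{a-low}\\
    \alpha_J&\le n^{1-m}\exp\left(\Bigl(\kappa(\rho)
    -\frac1{3(J+1)^2}+o(1)\Bigr)\sqrt m\right).\label{a-up}
\end{align}
\end{thm}

We first replace the random sets by random thresholds, in the manner of
Sellke's construction for epidemics \cite{Sellke83}. The resulting
condition is a continuous analogue of the two-dimensional parking
functions of \cite{KLY14}.

Let $M:=m-1$, and peel $\GG$ from its sinks by setting
\[
    S_1:=\{t:B_t=\emptyset\},\qquad T_k:=\{c:A_c\subseteq S_k\},\qquad
    S_{k+1}:=\{t:B_t\subseteq T_k\},
\]
where $t\ne w$ and $c\ne v$. Put $i_k:=M-|S_k|$. A row outside $S_k$
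starts a walk that visits rows $k$ times. So $\GG$ is acyclic if and only
if $i_k=0$ for some $k$. If in addition no path has more than $J<\infty$
rows, then $i_{J+1}=0$.

Now let $\xi_1,\dots,\xi_M$ and $\omega_1,\dots,\omega_{n-1}$ be
independent and uniform on $[0,1]$, and define
\[
    Y(i):=\#\left\{c:\omega_c\le\tfrac1{i+1}\right\},\qquad
    g(i):=\frac1{n-Y(i)},\qquad W(i):=\#\{t:\xi_t>g(i)\}.
\]

\begin{lmm}\label{lm:thr}
The sequence $(i_k)$ has the same law as the sequence given by
$i_1=\#\{t:\xi_t>1/n\}$ and $i_{k+1}=W(i_k)$. The latter reaches $0$ if
and only if
\begin{equation}\label{park}
    W(i)<i\qquad(1\le i\le M).
\end{equation}
\end{lmm}

\begin{proof}
We have $\PP(B_t\subseteq T)=1/(n-|T|)$ and
$\PP(A_c\subseteq S)=1/(m-|S|)$. Put $g_k:=1/(n-|T_k|)$ and $g_0:=1/n$.
Given the history, the rows outside $S_k$ enter $S_{k+1}$ independently,
each with probability $(g_k-g_{k-1})/(1-g_{k-1})$. This is also the
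probability that $\xi_t\le g_k$ given $\xi_t>g_{k-1}$. The same argument
applies to the columns, which proves the first claim.

Clearly \eqref{park} forces the sequence to reach $0$. Conversely, $W$ is
nondecreasing and at most $i_1$. So $W(i)\ge i$ implies $i_k\ge i$ for
all $k$.
\end{proof}

Both bounds of Theorem~\ref{thm:alpha} involve the same function. Define
$\lambda(x)\in(0,1]$ by
\[
    \lambda e^{\rho\lambda}=x^2\quad(0<x\le e^{\rho/2}),\qquad
    \lambda=1\quad(x>e^{\rho/2}).
\]
Let $\Psi(\lambda):=(e^{\rho\lambda}-1)/\rho$, read as $\lambda$ when
$\rho=0$. With $x(\lambda)=\sqrt\lambda\,e^{\rho\lambda/2}$, integration
by parts gives
\begin{equation}\label{integrals}
\begin{split}
    -\int_0^\infty\log\lambda(x)\dd x
    &=\int_0^1\frac{x(\lambda)}\lambda\dd\lambda=\frac{\kappa(\rho)}2,\\
    \int_0^\infty\frac{\Psi(\lambda(x))}{x^2}\dd x
    &=\int_0^1\frac{e^{\rho\lambda}}{x(\lambda)}\dd\lambda
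    =\frac{\kappa(\rho)}2.
\end{split}
\end{equation}

\begin{proof}[Proof of \eqref{a-up}]
Let $\lambda_i:=\lambda(i/\sqrt m)$ and $\lambda_0:=0$. Note that
$\lambda_i\le i^2/m$, and that $\lambda_M=1$ for large $m$. Let $j(t)$ be
the largest $i\in\{1,\dots,M\}$ with $\xi_t\le g(i)$, or $0$ if there is
none. Then $W(i)=\#\{t:j(t)<i\}$. So \eqref{park} says that the $i$-th
smallest of the $j(t)$ is at least $i$, and it implies
$\prod_t\lambda_{j(t)}\ge\prod_{i=1}^M\lambda_i$.

If $J<\infty$ and $i_{J+1}=0$, this can be improved. Put $i_0:=M$ and
$h:=\lfloor\sqrt m\rfloor$. We have $W(i_k)\le i_{k+1}$, and the numbers
$\min\{i_k,h\}$ descend from $h$ to $0$ in $J+1$ steps. So there are
integers $0\le x<x'\le h$ with $x'-x\ge h/(J+1)$ and $W(x')\le x$. For
$x<i\le x'$, the $i$-th smallest $j(t)$ is then at least $x'$. On $(0,1]$
we have
$\mathrm d\log\lambda/\mathrm d\log x=2/(1+\rho\lambda)\ge2/3$, so that
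$\log(\lambda_{x'}/\lambda_i)\ge2(x'-i)/(3h)$. Thus, for finite or
infinite $J$, the event under consideration implies
\begin{equation}\label{tilt}
    \prod_t\lambda_{j(t)}\ge
    e^{\frac{\sqrt m}{3(J+1)^2}-O(1)}\prod_{i=1}^M\lambda_i
    \ge\exp\left(\frac{\sqrt m}{3(J+1)^2}
    -\frac{\kappa(\rho)}2\sqrt m-O(1)\right).
\end{equation}
The last step uses \eqref{integrals} and the monotonicity of $\lambda$.

Fix $0<\delta<1/2$ and let $i_*:=\lceil2/\delta\rceil$. Let $\Omega$ be
the event that $Y(1)\le3n/4$ and $Y(i_*)\le\delta n$. Its complement has
probability exponentially small in $n$, and is independent of $i_1$. Also
\[
    \PP(i_1\le\sqrt m\log m)\le n^{-M}(mn)^{\sqrt m\log m}
    =n^{-M}e^{o(n)}.
\]
So $\Omega^c$ contributes $o(n^{-M})$ to $\alpha_J$. On $\Omega$,
\[
    n\EE[\lambda_{j(t)}\mid\omega]
    =\sum_{i=1}^M(\lambda_i-\lambda_{i-1})\,ng(i)
    \le1+3\lambda_{i_*}+\frac1{(1-\delta)n}
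    \sum_c\lambda\left(\frac1{\omega_c\sqrt m}\right).
\]
The $j(t)$ are independent given $\omega$, and $M\lambda_{i_*}=O(1)$.
Therefore
\begin{align*}
    n^M\EE\Bigl[\prod_t\lambda_{j(t)};\Omega\Bigr]
    &\le\exp\left(O(1)+\frac n{\sqrt m}\int_0^\infty
    \left(e^{\rho\lambda(x)/(1-\delta)}-1\right)
    \frac{\mathrm dx}{x^2}\right)\\
    &=\exp\left(\Bigl(\frac{\kappa(\rho)}2+O(\delta)+o(1)\Bigr)
    \sqrt m\right).
\end{align*}
Combine this with \eqref{tilt} by Markov's inequality, and let
$\delta\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{a-low}]
It suffices to consider sequences along which $m/n$ converges, and we now
write $\rho$ for the limit. Fix $\varepsilon>0$ and an integer $L$. Let
$h:=\lfloor\varepsilon\sqrt m\rfloor$, and for $1\le l\le L$ put
\[
    x_l:=\varepsilon\sqrt{l(l+1)},\quad u_l:=\frac\varepsilon{x_l^2},
    \quad\nu_l:=\lambda(x_l),\quad a_l:=u_l\nu_le^{\rho\nu_l},\quad
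    k_l:=\lfloor a_l\sqrt m\rfloor.
\]
Then $a_l\le\varepsilon$, with equality if $\nu_l<1$. In particular,
$k_l\le h$.

The numbers $y_l:=Y(lh)-Y((l+1)h)$ are multinomial, with cell
probabilities asymptotic to $u_l/\sqrt m$. We have
\begin{equation}\label{yl}
    y_l\ge(1-o(1))\,e^{\rho\nu_l}\frac{u_ln}{\sqrt m}\qquad(1\le l\le L)
\end{equation}
with probability at least
$\exp\bigl(-\sqrt m\sum_l(a_l-u_l\Psi(\nu_l))-o(\sqrt m)\bigr)$. For
$\rho>0$ this follows from Stirling's formula. For $\rho=0$ the sum
vanishes, and it follows from Chebyshev's inequality.

Assume \eqref{yl}. Require that exactly $k_l$ of the $\xi_t$ lie in
$(g((l+1)h),g(lh)]$ for each $l$, and that all the others lie in
$[0,1/n]$. Then $W(i)\le\sum_{l:lh<i}k_l<i$, so \eqref{park} holds. The
$l$-th interval has length at least $y_l/n^2$. So the conditional
probability of this requirement is at least
\[
    \frac{n^{-M}M!}{(M-\sum_lk_l)!}\prod_l\frac{(y_l/n)^{k_l}}{k_l!}
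    \ge n^{-M}\exp\Bigl(\sqrt m\sum_la_l(1-\log\nu_l)-o(\sqrt m)\Bigr).
\]
Multiplying the two estimates, we obtain
\[
    \liminf\frac{\log(n^M\alpha)}{\sqrt m}\ge
    \varepsilon\sum_{1\le l\le L}
    \left(\frac{\Psi(\lambda(x_l))}{x_l^2}-\log\lambda(x_l)\right).
\]
This is a Riemann sum of a nonnegative continuous function. Let
$L\to\infty$ and then $\varepsilon\to0$, and use \eqref{integrals}.
\end{proof}

\section{Uniform asymptotic estimates for $\pi(m,n)$}\label{sec:unif}

We now show that the games of the previous section account for
$\pi(m,n)$ up to a factor $e^{o(\sqrt m)}$.

\begin{thm}[Uniform estimate for large $m$]\label{thm:main}
As $m\to\infty$, uniformly for $n\ge m$,
\[
    \pi(m,n)=n^{1-m}\exp\left((4+o(1))\sqrt m
    \int_0^1e^{ms^2/(2n)}\dd s\right).
\]
Moreover, for each fixed integer $J\ge1$,
\[
    \PP(\text{solved within $J$ rounds}\mid\text{solvable})
    \le\exp\left(-\frac{(1+o(1))\sqrt m}{3(J+3)^2}\right).
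\]
\end{thm}

Say that a solvable game is of \emph{column type} if
$\lceil n/100\rceil$ columns are removed before $\lceil m/100\rceil$ rows
are, and of \emph{row type} otherwise.

\begin{prop}\label{prop:red}
Fix $J\in\{1,2,\dots,\infty\}$. As $m\to\infty$, uniformly for
$n\ge m/2$,
\[
    \PP(\text{column type, solved within $J$ rounds})
    \le e^{o(\sqrt m)}\alpha_{J+2}+O(n^{1-m}).
\]
\end{prop}

The proof is given in Appendix B, and uses a version of
Theorem~\ref{thm:sky} for unbounded dimension from Appendix A. It first
finds a column $v$ that is best in all but $\sqrt m\log m$ rows. It then
shows that nearly all of these remaining rows, up to a late stage of the
elimination, are removed by one row $w$. The exceptions can be repaired
at a cost of $e^{o(\sqrt m)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound for $\pi(m,n)$ follows from \eqref{pi-alpha} and
\eqref{a-low}. It remains to show that, for $J\le\infty$, the game is
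solved within $J$ rounds with probability at most
\begin{equation}\label{target}
    n^{1-m}\exp\left(\Bigl(\kappa(m/n)-\frac1{3(J+3)^2}+o(1)\Bigr)
    \sqrt m\right).
\end{equation}
For games of column type, this follows from Proposition~\ref{prop:red}
and \eqref{a-up}.

Consider games of row type, first with $n\le2m$. The transposed game is
of column type, so we get \eqref{target} with $m$ and $n$ interchanged.
This implies \eqref{target} itself, because
\[
    m^{1-n}\le n^{1-m}e^{-(n-m)(\log m-1)}
    \quad\text{and}\quad
    \kappa(n/m)\sqrt n-\kappa(m/n)\sqrt m
    =O\left(\frac{n-m}{\sqrt m}\right).
\]
Now let $n>2m$. In a game of row type, some forest with
$j:=\lceil m/100\rceil$ edges is obeyed by at least $0.99n$ columns. By
\eqref{hook}, for large $m$ this has probability at most
$m^{2j}2^nj^{-0.99n}\le m^{-0.9n}\le n^{-m}$.
\end{proof}

Theorems~\ref{thm:fixed} and \ref{thm:main} together give the following.

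\begin{cor}
There is an absolute constant $C$ such that
\[
    n^{1-m}\le\pi(m,n)\le e^{C\sqrt m}n^{1-m}\qquad(n\ge m\ge3).
\]
Also, $\log C_m\sim4\sqrt m$ as $m\to\infty$.
\end{cor}

\section{Conclusions}\label{sec:fin}

Let $m\le n$, and compare the solvable games with those that have a
dominant column. The ratio $n^{m-1}\pi(m,n)$ of their numbers measures
what is gained by iterating the elimination. It behaves in three ways.
\begin{itemize}
\item For $m=2$, it grows like $\sqrt n$, by \eqref{m2}.
\item For fixed $m\ge3$, it tends to a finite limit $C_m$.
\item For large $m$, it is $e^{(\kappa(m/n)+o(1))\sqrt m}$, and almost
all of it comes from games that need many rounds.
\end{itemize}
The shape of the game has only a mild effect on $\kappa$, as the
following values show.
\[
\begin{array}{|c||c|c|c|c|c|}\hline
    \rho&0&1/4&1/2&3/4&1\\ \hline
    \kappa(\rho)&4&4.1731&4.3599&4.5617&4.7798\\ \hline
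\end{array}
\]

We have no closed form for $C_m$, and our method does not give the order
of the error term $o(\sqrt m)$. The growth rate of the number of rounds
is also left open, as are the corresponding questions for dominance by
mixed strategies.

\section*{Appendix A. Small skylines in unbounded dimension}

We use the notation of Section~\ref{sec:sky}, but $d$ is now arbitrary.

\begin{prop}\label{prop:unif}
There are absolute constants $0<\theta\le1$, $C\ge1$ and $n_0$ such that
\[
    \EE\left[2^{-K/2}\Pi^\theta;K\le0.99n\right]\le C^dn^{1-d}
    \qquad(d\ge10,\ n\ge n_0).
\]
\end{prop}

\begin{proof}
Put $z:=2^{-1/2}$ and $y:=1-(1-z)/200$. Split the coordinates into blocks
of sizes between $10$ and $19$. The \emph{champion} of a block is the
point with the smallest rank product in that block, ties being broken by
the first coordinate of the block.

\emph{One block.} By Theorem~\ref{thm:sky} and symmetry, there is
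$0<\theta\le1/38$ such that a block of size $b$ satisfies
\begin{equation}\label{one}
    \EE\left[y^K\Pi^\theta;\text{the champion is }v\right]=O(n^{-b})
\end{equation}
for every label $v$. Here $K$ and $\Pi$ refer to the coordinates of the
block.

\emph{Two blocks.} Now let $K$ and $\Pi$ refer to the union of two
blocks, of total size $D$. By Proposition~\ref{prop:ld},
$\EE[y^K;\Pi\ge n^3]=O(n^{-D-2})$. Suppose that $\Pi(u)<n^3$ for some
point $u$, and that the two champions differ. Then a point other than $u$
has rank product less than $n^3$ in one of the blocks. This has
probability at most
\[
    n^{2+o(1)}\cdot n^{3-D}\cdot n^{3-10}=n^{-D-2+o(1)}.
\]
By symmetry, for all labels $v\ne v'$ and large $n$,
\begin{equation}\label{two}
    \EE\left[y^K;\text{the champions are }v,v'\right]\le n^{-D-3}.
\end{equation}

\emph{All blocks.} For each possible sequence of champions, fix a maximal
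family of disjoint pairs of blocks such that the two champions in each
pair differ. Let $p$ be the number of pairs. The unpaired blocks have a
common champion. Hence at most $2^dn^{2p+1}$ sequences have a given $p$,
and $\Pi$ is at most $n^{38p}$ times the product of the values of $\Pi$
in the unpaired blocks.

Call the pairs and the unpaired blocks \emph{units}. The skyline of each
unit is contained in the skyline of the sample. Condition on the
champions, on the skyline sizes $K_j$ of the units and on the values of
$\Pi$ in the blocks. After its champions are deleted, the skyline of unit
$j$ is a uniform subset of the other labels, of a given size at least
$K_j-2$. These subsets are independent.

Reveal their elements one at a time. While at most $0.99n$ different
labels have appeared, the next label is new with probability at least
$(0.01n-2)/n\ge1/200$. Charge a factor $z$ for each new label. The
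conditional expectation of $z^K\mathbf 1_{\{K\le0.99n\}}$ is then at most
$\prod_jy^{K_j-2}$. By the independence of the units, \eqref{one} and
\eqref{two}, the expectation in the proposition is at most
\[
    \sum_{0\le p\le d}2^dn^{2p+1}\cdot e^{O(d)}n^{-d-3p+38\theta p}
    =e^{O(d)}n^{1-d}.\qedhere
\]
\end{proof}

\section*{Appendix B. Proof of Proposition~\ref{prop:red}}

Throughout, $m$ is large, $n\ge m/2$, and all implied constants are
absolute. We use the parameters
\[
    r:=\lceil m^{0.4}\rceil,\quad
    a:=\left\lceil\frac{\sqrt m}{\log^2m}\right\rceil,\quad
    k_0:=\sqrt{\frac m{\log m}},\quad h:=\lceil\sqrt m\rceil,\quad
    L:=\sqrt m\log m,
\]
and $m':=\lceil m^{0.7}\rceil$. Note that $r=o(a)$ and
$m^{O(a)}=e^{o(\sqrt m)}$.

\paragraph{A nearly dominant column} Let $\Pi$ be the smallest rank
product of a column. We claim that, with $\theta$ as in
Proposition~\ref{prop:unif},
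\begin{equation}\label{moment}
    \EE[\Pi^\theta;\text{column type}]\le e^{O(m)}n^{1-m}.
\end{equation}
Let $j$ be the least integer such that the set $X$ of the first $j$ rows
removed satisfies $|\Sky(X^c)|\le0.99n$. In a game of column type,
$j<m/100\le n/50$. The case $j=0$ is covered by \eqref{first} and
Proposition~\ref{prop:unif}.

Let $j\ge1$. There are at most $m^{2j}$ choices for the first $j$ rows
and their parents. By \eqref{key}, their forest is obeyed by the skyline
left after $j-1$ removals, which has more than $0.99n$ columns. Given
Column's rankings, this has probability at most
\[
    (j+1)^{-0.99n}\le(j+1)^{-0.49n}\,2^{-|\Sky(X^c)|/2}.
\]
The rows of $X$ increase $\Pi^\theta$ by a factor of at most $n^j$. By
Proposition~\ref{prop:unif} for the other $m-j$ rows, the contribution of
$j$ to \eqref{moment} is at most
\[
    C^mn^{1-m}(mn)^{2j}(j+1)^{-0.49n}.
\]
Since $j/\log(j+1)$ is increasing,
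$(mn)^{2j}\le n^{5j}\le(j+1)^{n/5}$ for $j\le n/50$. Summing over $j$
proves \eqref{moment}.

Fix a column $v$, and define $B_t$ as in Section~\ref{sec:pair}. Put
\[
    N_t:=|B_t|,\qquad Z:=\{t:N_t>0\},\qquad
    U(X):=\bigcup_{t\notin X}B_t,\qquad U:=U(\emptyset).
\]
We work with the measure $\mu:=n^m\PP$, under which each value of
$\mathbf N=(N_t)$ has mass $1$. By \eqref{moment} and Markov's
inequality, for a large constant $\Lambda$ the probability in
Proposition~\ref{prop:red} is at most $n^{1-m}(1+\mu(\mathscr E))$, where
\[
    \mathscr E:=\{\text{solved within $J$ rounds, and }
    \Pi(v)\le e^{\Lambda m}\}.
\]
On $\mathscr E$, the vector $\mathbf N$ takes at most
$e^{2\Lambda m}\zeta(2)^m=e^{O(m)}$ values. We shall repeatedly
\emph{discard} parts of $\mathscr E$ of $\mu$-measure $o(1)$, and we keep
the name $\mathscr E$ for what remains.

\paragraph{Dominance among the other columns} Let $U'$ be the union over
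$t$ of the best $\min\{N_t,m^2\}$ columns of row $t$. Let $\mathscr B(q)$
be the event that, on some set of $q$ rows, $r$ columns of $U'$ are
dominated by other columns of $U'$.

At most $2r$ columns are involved in such an event. Each is specified by
a row and a position at most $m^2$ in the ranking of that row. Reveal the
rankings of the specifying rows. Given $\mathbf N$, the remaining rows
rank the columns other than $v$ independently and uniformly. So
\eqref{hook} gives
\begin{equation}\label{Bq}
    \PP(\mathscr B(q)\mid\mathbf N)\le\binom mqm^{6r}r^{-(q-2r)}
    \le m^{8r}\left(\frac{em}{qr}\right)^q.
\end{equation}
We may therefore discard $\mathscr B(\lceil m/2\rceil)$.

In the whole game, a column of $U'$ can be dominated only by a column of
$U'$, so now $K>|U'|-r$. By \eqref{first}, we may discard the event that
$N_t\ge m^2$ for some $t$. From now on $U'=U$ and $|U|\le m^3$. We shall
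also use the following observation:
\begin{equation}\label{upclosed}
    \text{a column that dominates some $c\in U(X)$ on $X^c$ belongs
    to $U$.}
\end{equation}
Indeed, it beats $c$ in a row $t$ with $c\in B_t$.

\paragraph{A counting lemma} The next estimate will be used twice.

\begin{lmm}\label{lm:count}
Let $X$ be a set of at most $a$ rows, and let $0<p_2\le p_1=o(1)$. Then
\[
    \sum_{X'}\int2^{|Z|+|U(X)|}\,p_1^{|U(X)\setminus U(X')|}
    p_2^{|U(X')|}\dd\mu
    \le m^{O(a)}\left(e+O\Bigl(\frac{mp_1}h\Bigr)\right)^he^{O(mp_2)}.
\]
The sum is over $X'\supseteq X$ with $|X'\setminus X|\le h$. The integral
is over the event that $X'\setminus X\subseteq Z$, that $|U(X)|\le m/20$,
and that $N_t<m^2$ for all $t$.
\end{lmm}

\begin{proof}
Let $A:=e^{19}$ and restrict to $|U(X)|=k\le m/20$. Given $\mathbf N$,
draw the elements of the sets $B_t$ one at a time, first for
$t\notin X'$ and then for $t\in X'\setminus X$. Charge a factor $2Ap_2$
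for each new column in the first stage, and $2Ap_1$ in the second. The
integrand is $2^{|Z|}A^{-k}$ times the product of the charges.

While at most $k$ columns have appeared, a draw repeats an earlier column
with probability at most $k/(n-1)\le3k/m$. So each draw contributes, in
expectation, a factor of at most $q_i:=2Ap_i+3k/m\le1/4$, with $i=2$ in
the first stage and $i=1$ in the second.

Now sum over $\mathbf N$, including the factor $2^{|Z|}$. A row outside
$X'$ contributes at most $1+2q_2/(1-q_2)\le e^{3q_2}$. A row of
$X'\setminus X$ contributes at most $2q_1/(1-q_1)\le3q_1$, and a row of
$X$ at most $2m^2$. Summing also over $X'$, we get at most
\[
    (2m^2)^aA^{-k}e^{3mq_2}\sum_{j\le h}\frac{(3mq_1)^j}{j!}
    \le(2m^2)^ae^{-k}e^{6Amp_2}\sum_{j\le h}\frac{(6Amp_1)^j}{j!}.
\]
Finally, use $\sum_{j\le h}x^j/j!\le(e+ex/h)^h$ and sum over $k$.
\end{proof}

Let $X$ consist of the first $r$ rows removed. Since
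$\mathscr B(\lceil m/2\rceil)$ has been discarded, \eqref{key} and
\eqref{upclosed} show that their forest is obeyed by all but fewer than
$r$ columns of $U(X)$. Given Column's rankings, there are $m^{O(r)}$
choices for the forest and the exceptional columns. Each other column
obeys the forest with probability at most $1/r$. So the event
$|U(X)|>m/20$ has $\mu$-measure at most $e^{O(m)}m^{O(r)}r^{-m/20}$ in
$\mathscr E$, and we discard it. The term $X'=X$ of Lemma~\ref{lm:count},
with $p_1=p_2=1/r$, then gives
\[
    \int_{\mathscr E}2^{|Z|}\dd\mu\le e^{O(m^{0.6})}.
\]
We may thus discard the event $|Z|>m^{0.65}$.

The vector $\mathbf N$ now takes at most $\exp(m^{0.66})$ values on
$\mathscr E$. Hence we may discard $\mathscr B(m')$, by \eqref{Bq}. Since
$K>|U|-r$, we may also discard the event $|U|>m/20$, by \eqref{first}.

\paragraph{Rare forests} Fix $\lfloor m^{0.4}\rfloor$ disjoint groups of
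$\lfloor m^{0.6}\rfloor$ rows each. Call a forest $F$ \emph{rare} if
either
\begin{itemize}
\item it has $2r$ edges and $p(F)\le r^{-2}$; or
\item it is a star whose set of children is obtained by deleting at most
$r$ rows from one of the groups.
\end{itemize}
There are $m^{O(r)}$ rare forests, and each has $p(F)\le m^{-0.55}$.

\begin{lmm}\label{lm:rare}
Let $F$ be a forest with no rare subforest. Then all but at most $3r$ of
its edges have the same parent, and $|F|<m-m'$.
\end{lmm}

\begin{proof}
Suppose that the first claim fails. Then there are two disjoint sets of
parents, each carrying at least $r$ edges. Indeed, if some parent has at
least $r$ children, take it as the first set; otherwise collect parents
until they first carry at least $r$ edges. The other parents form the
second set. Keeping $r$ edges from each set gives a rare forest, by
\eqref{hook}.

If $|F|\ge m-m'$, then by the first claim one parent has at least $m-2m'$
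children. Some group contains at most
$2m'/\lfloor m^{0.4}\rfloor\le r$ rows that are not among these children.
This gives a rare star.
\end{proof}

Follow the elimination until $m'$ rows remain, and let $\tilde X$ be the
set of rows removed. Let $E$ be the set of columns of $U$ that are
dominated on $\tilde X^c$ by other columns of $U$. Then $|E|<r$, and by
\eqref{upclosed},
\begin{equation}\label{alive}
    U(X)\setminus E\subseteq\Sky(X^c)\qquad(X\subseteq\tilde X).
\end{equation}

Let $t_1,\dots,t_I$ be the rows of $Z\cap\tilde X$ in their order of
removal, and put $X_i:=\{t_j:j\le\min\{i,I\}\}$. Since $U(X)$ depends
only on $X\cap Z$, we obtain two facts from \eqref{key} and
\eqref{alive}.
\begin{enumerate}
\item[(i)] For $1\le i\le I$, the columns of $U(X_{i-1})\setminus E$ obey
the forest $F_i:=\{(t_j,f(t_j)):j\le i\}$.
\item[(ii)] The columns of $U(X_I)\setminus E$ obey the forest
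$\{(t,f(t)):t\in\tilde X\}$. By Lemma~\ref{lm:rare}, they therefore obey
a common rare forest.
\end{enumerate}

Let $i\in\{a,h\}$. Use (i) and Lemma~\ref{lm:rare} if $i\le I$, and (ii)
otherwise. We find that the columns of $U(X_i)\setminus E$ obey a common
forest $P_i$ which is either rare or a star on at least $i-3r$ children
in $X_i$. In both cases $p(P_i)\le2/i$. Given $X_i$, there are $m^{O(r)}$
candidates for $P_i$.

Let $V$ be the largest number of columns of $U(X_a)\setminus E$ that obey
a single rare forest $F$. We claim that
\begin{equation}\label{crude}
    \int_{\mathscr E}2^{|Z|+|U(X_a)|}m^{V/20}\dd\mu
    \le e^{O(\sqrt m\log\log m)}.
\end{equation}
Sum over the candidates for $X_a$, $X_h$, $P_a$, $P_h$, $F$ and $E$, and
integrate first over Row's rankings. A column of $U(X_h)\setminus E$
contributes a factor of at most
\[
    p(P_h)+m^{1/20}p(F)\le\frac2h+\frac1{\sqrt m}\le\frac4h.
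\]
Likewise, every other column of $U(X_a)\setminus E$ contributes at most
$4/a$. The columns of $E$, together with all choices except that of
$X_h$, cost a factor $m^{O(a)}$. Now apply Lemma~\ref{lm:count} with
$X=X_a$, $X'=X_h$, $p_1=4/a$ and $p_2=4/h$. Since $m/(ah)\le\log^2m$,
this proves \eqref{crude}.

Both $L$ and $k_0\log m$ are of larger order than $\sqrt m\log\log m$.
After discarding once more, we therefore have on $\mathscr E$
\begin{equation}\label{small}
    |Z|\le L,\qquad|U(X_a)|\le L,\qquad V<k_0.
\end{equation}

\paragraph{A single dominating row} Let $i$ be the least integer with
$i\ge\min\{a,I\}$ for which
\[
    T:=U(X_i)\setminus E
\]
has fewer than $k_0$ elements. By (ii) and \eqref{small}, such an
$i\le I$ exists. Note that $T\subseteq U(X_a)$ and that the columns of
$T$ obey $P_a$.

If $i>\min\{a,I\}$, then by (i) at least $k_0$ columns of
$U(X_a)\setminus E$ obey $F_i$. So $F_i$ has no rare subforest, and all
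but at most $3r$ of its edges have the same parent $w$. If
$i=\min\{a,I\}$, let $w$ be any row. In both cases the set
\[
    D:=X_a\cup\{w\}\cup\{t\in X_i:f(t)\ne w\}
\]
has at most $2a$ elements. Let $\GG$ be the graph of
Section~\ref{sec:pair} for the pair $(w,v)$. Let $\GG_D$ be obtained from
it by deleting the rows of $D$, and $\GG'$ by deleting also the columns
of $E\cup T$.

We claim that $\GG'$ is acyclic and has no path with more than $J+1$
rows. A row outside $X_i$ has $B_t\subseteq E\cup T$. So every row with
an outgoing arc in $\GG'$ lies in $X_i\setminus D$. Suppose that
$t'\to c\to t$ in $\GG'$, with $t,t'\in X_i\setminus D$. If $t'$ were
present at the start of the round that removes $t$, then $c$ would be
present too, by \eqref{alive}. Then $w=f(t)$ would beat $t$ in column
$c$, contradicting the arc $c\to t$. Thus $t'$ is removed in an earlier
round than $t$, and the claim follows.

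\paragraph{Removing the exceptions} Fix Column's rankings. By
\eqref{small}, the data $(w,D,X_a,P_a,E,T)$ take at most
\[
    m^{O(a)}\left(\frac{eL}{k_0}\right)^{k_0}=e^{o(\sqrt m)}
\]
values. For given data, $\GG'$ is independent of Row's rankings in the
columns of $E\cup T$. We compare two events concerning these rankings.
\begin{itemize}
\item The columns of $T$ obey $P_a$. This has probability at most
$(2/a)^{|T|}$.
\item The row $w$ beats all rows of $Z\setminus D$ in every column of
$E\cup T$. This has probability at least $(L+1)^{-|T|-r}$.
\end{itemize}
Replacing the first event by the second costs a factor of at most
\[
    (L+1)^r\left(\frac{2(L+1)}a\right)^{k_0}=e^{o(\sqrt m)}.
\]
Under the second event, the columns of $E\cup T$ point only to sinks of
$\GG_D$. Restoring them to $\GG'$ therefore creates no cycle, and adds at
most one row to a path.

Let $\mathscr A_{w,D}$ be the event that $\GG_D$ is acyclic, has no path
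with more than $J+2$ rows, and has at most $L$ rows with outgoing arcs.
We have shown that
\[
    \mu(\mathscr E)\le e^{o(\sqrt m)}\sum_{|D|\le2a}\ \sum_{w\in D}
    \mu\left(\mathscr A_{w,D},\ N_t<m^2\text{ for all }t\in D\right).
\]
The event $\mathscr A_{w,D}$ is independent of $(N_t)_{t\in D}$. So we
may replace $N_t<m^2$ by $N_t=0$, at the cost of a factor $m^{4a}$. Then
$B_w=\emptyset$ and the other rows of $D$ are sinks of $\GG$. Hence $\GG$
is acyclic and has at most $L$ rows with outgoing arcs.

To keep the bound $J+2$ on paths in this last step, note that the
argument above gives slightly more. In $\GG_D$, the rows of a path that
have outgoing arcs all lie on one path of $\GG'$, so there are at most
$J+1$ of them. We include this property in the definition of
$\mathscr A_{w,D}$; it too depends only on $\GG_D$. Once the rows of $D$
are sinks, all rows of a path of $\GG$ except possibly the last lie on a
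path of $\GG_D$ and have outgoing arcs. So no path of $\GG$ has more than
$J+2$ rows.

Since $\PP(B_w=\emptyset)=1/n$, each term of the last sum is at most
$m^{4a}n^{m-1}\alpha_{J+2}$. There are $m^{O(a)}$ terms, so
\[
    \mu(\mathscr E)\le e^{o(\sqrt m)}n^{m-1}\alpha_{J+2}.
\]
The discarded parts have total $\mu$-measure $o(1)$. This proves
Proposition~\ref{prop:red}.\qed

\end{document}
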